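\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oS}{\overline{\mathcal{S}}}
\newcommand{\F}{\mathbb{F}}

\title{A Short Proof of the Optimal Key Rate of\\ Weakly Secure Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In weakly secure summation, a server computes the sum of $K$ inputs, and prescribed sets of inputs must stay hidden when it colludes with prescribed sets of users. Li, Zhao, and Sun determined the least amount of key that this requires. We give a short, self-contained proof of their full theorem. We show that the cases of their formula are the values of one linear program, which has one weight per user. Every secure scheme yields feasible weights through Shannon's one-time pad argument. Optimal weights yield an explicit scheme, whose keys are the partial syndromes of one random codeword.
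\end{abstract}

\section{Introduction}

This work concerns secure summation \cite{ZS}, in which each of $K$ users encodes an input with a key and sends the result to a server, which should learn the sum of the inputs and nothing else. Protecting all inputs costs $K-1$ key symbols per input symbol. Li, Zhao, and Sun \cite{LZS} asked what is saved when only certain sets of inputs are protected, against only certain sets of colluding users, and they found the exact answer (Theorem~\ref{thm} below).

Their proof proceeds by cases. The converse uses four lemmas and a corollary, with separate arguments for users protected explicitly and users protected implicitly. Achievability uses the scheme of \cite{ZS} and three random constructions, each with its own rank analysis based on the Schwartz--Zippel lemma. The model has since been extended to hierarchical \cite{HSA}, decentralized \cite{DSA}, and multi-server \cite{MSA} networks. The latter two works keep the implicit users and the division into cases, and we know of no earlier proof of Theorem~\ref{thm} simpler than that of \cite{LZS}.

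The main contribution of this work is a proof with one converse and one scheme. Neither refers to implicit users or to the cases of the theorem, which arise only when a linear program is evaluated. The scheme is explicit, and it is secure because a translation of the sample space shifts the protected inputs while fixing what the server sees. Beyond basic properties of entropy, we use only that square Vandermonde matrices on distinct points are invertible, and that a rational linear program with an optimum has a rational optimal solution.

Some ideas are retained from \cite{LZS}, and all of them are proved again here. The two bounds in Lemma~\ref{lem:keys} are variants of Lemmas 2 and 3 there, and our chain rule follows the same order. The use of conditional key entropies as variables, the use of zero-sum keys sized by a linear program, and the tight constraint in the proof of Lemma~\ref{lem:lp} (compare Lemma 5 there) also come from \cite{LZS}. The passage from equivocation to key size is Shannon's \cite{Shannon}, and (\ref{eq:sandwich}) is the familiar property of Edmonds' greedy vector \cite{Edmonds}. Giving one party several evaluation points goes back to Shamir \cite{Shamir}, and syndromes were used for secrecy by Ozarow and Wyner \cite{OW}. Zhang et al.\ \cite{Zhang} built zero-sum keys of equal size from an extended Vandermonde matrix.

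\section{Problem Statement and Definitions}

We use the model of \cite{LZS}. Let $K\ge2$ and $[K]=\{1,\dots,K\}$. For $\cD\subseteq[K]$, write $\cD^c=[K]\setminus\cD$ and $W_\cD=(W_k)_{k\in\cD}$, and likewise for other variables. For a real vector $r$, write $r(\cD)=\sum_{k\in\cD}r_k$. Entropies are in $q$-ary units.

User $k$ has an input $W_k$ and a key $Z_k$. The inputs are independent and uniform on $\F_q^L$, and $W_{[K]}$ is independent of $Z_{[K]}$. The keys are functions of a source key $Z_\Sigma$ consisting of $L_{Z_\Sigma}$ symbols of $\F_q$. User $k$ sends a message $X_k$, a function of $(W_k,Z_k)$. With $W_\Sigma=\sum_{k\in[K]}W_k$, we require
\begin{equation}
\text{[Correctness]}\qquad H(W_\Sigma\mid X_{[K]})=0. \label{eq:corr}
\end{equation}
We are given nonempty families of security input sets $\cS_1,\dots,\cS_M$ and colluding user sets $\cT_1,\dots,\cT_N$. Both families are monotone, that is, closed under taking subsets. As in \cite{LZS}, the set
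\[
\cE\triangleq\cS_1\cup\dots\cup\cS_M
\]
is nonempty and $|\cT_n|\le K-2$ for all $n$. We require
\begin{equation}
\text{[Security]}\qquad I(W_{\cS_m};X_{[K]}\mid W_\Sigma,W_{\cT_n},Z_{\cT_n})=0\quad\text{for all }m,n. \label{eq:sec}
\end{equation}
The optimal key rate $R^*_{Z_\Sigma}$ is the infimum of $L_{Z_\Sigma}/L$ over all schemes satisfying (\ref{eq:corr}) and (\ref{eq:sec}).

\subsection{Auxiliary Definitions}

The first definition collects the quantities of \cite{LZS} that appear in the theorem. The next two are the ones our proof works with.

\begin{definition}[The quantities $\oS$, $a^*$, $\cQ$]
The total security input set $\oS$ consists of $\cE$ and of all $k$ such that $[K]\setminus\{k\}=\cS_m\cup\cT_n$ for some $m,n$. Further,
\[
\cA_{m,n}\triangleq(\cS_m\cup\cT_n)\cap\oS,\qquad
a^*\triangleq\max_{m,n}|\cA_{m,n}|,\qquad
\cQ\triangleq\bigcup_{m,n:\,|\cA_{m,n}|=a^*}(\cS_m\cup\cT_n).
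\]
\end{definition}

\begin{definition}[Test pairs and test sets]
A test pair $(\cS,\cT)$ consists of a security input set and a colluding user set with $\cS\cap\cT=\emptyset$ and $\cS\cup\cT\ne[K]$. Its union is called a test set.
\end{definition}

By monotonicity, the test sets are exactly the sets $\cS_m\cup\cT_n$ other than $[K]$.

\begin{definition}[Weights]
A vector $r\in\mathbb{R}_{\ge0}^K$ is feasible if
\begin{equation}
r_k=1\ \text{ for all }k\in\cE,\qquad r(\cU^c)\ge1\ \text{ for all test sets }\cU. \label{eq:feas}
\end{equation}
Its cost is the maximum of $r(\cU)$ over test sets $\cU$. The least cost of a feasible vector is denoted by $\rho$.
\end{definition}

This is a linear program with integer data. The all-ones vector is feasible and the cost is nonnegative, so $\rho$ is attained by a rational vector.

\begin{example}[{\cite[Example 2]{LZS}}]\label{ex}
Let $K=5$. The maximal security input sets are $\{1\},\{2\}$, and the maximal colluding user sets are $\{1,3\},\{2,4\},\{2,5\}$.
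\end{example}

Here the maximal test sets are $\{1,2,3\},\{1,2,4\},\{1,2,5\}$. Any two of $r_3,r_4,r_5$ must therefore sum to at least $1$, and $\rho=5/2$ is attained by $r=(1,1,\frac12,\frac12,\frac12)$.

Finally, let $V_\cT\triangleq(X_{[K]},W_\cT,Z_\cT)$ be the view of the server when it colludes with $\cT$. Both halves of the proof use security in the following form.

\begin{lemma}\label{lem:view}
A correct scheme is secure if and only if
\begin{equation}
H(W_\cS\mid V_\cT)=|\cS|L\quad\text{for every test pair }(\cS,\cT). \label{eq:view}
\end{equation}
\end{lemma}

\begin{proof}
For a test pair, $W_\Sigma$ involves an input outside $\cS\cup\cT$, so $W_\cS$ is independent of $(W_\Sigma,W_\cT,Z_\cT)$. As $X_{[K]}$ determines $W_\Sigma$, the mutual information in (\ref{eq:sec}) equals $|\cS|L-H(W_\cS\mid V_\cT)$.

Any pair $(\cS_m,\cT_n)$ becomes a test pair if we delete from $\cS_m$ the members of $\cT_n$ and, when $\cS_m\cup\cT_n=[K]$, one further member. The deleted inputs are determined by $W_\Sigma$, $W_{\cT_n}$, and the inputs left in $\cS_m$, so the mutual information does not change.
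\end{proof}

\section{Result}

\begin{theorem}[Li, Zhao, and Sun \cite{LZS}]\label{thm}
For every instance of the above problem,
\begin{equation}
R^*_{Z_\Sigma}=
\begin{cases}
a^*+b^* & \text{if } a^*\le K-1,\ a^*=|\oS|,\text{ and }|\cQ|=K,\\
\min(a^*,K-1) & \text{otherwise.}
\end{cases}\label{eq:main}
\end{equation}
Here $b^*$ is the value of the following linear program in nonnegative variables $(b_k)_{k\notin\oS}$, in which $(m,n)$ ranges over the pairs with $|\cA_{m,n}|=a^*$:
\begin{equation}
\min_b\ \max_{m,n}\ b(\cT_n\setminus\oS)\qquad\text{subject to}\qquad b\big((\cS_m\cup\cT_n)^c\big)\ge1\ \text{ for all such }m,n. \label{eq:lp}
\end{equation}
\end{theorem}

Sections~\ref{sec:conv} and~\ref{sec:ach} show that $R^*_{Z_\Sigma}=\rho$. The theorem then follows from the next lemma.

\begin{lemma}\label{lem:lp}
The right side of (\ref{eq:main}) equals $\rho$.
\end{lemma}

\begin{proof}
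By (\ref{eq:feas}), every feasible $r$ has $r_k\ge1$ for all $k\in\oS$.

If some $\cS_m\cup\cT_n$ equals $[K]$, then by monotonicity every proper subset of $[K]$ is a test set. Hence $\oS=[K]$, $a^*=K$, and the all-ones vector is optimal, with cost $K-1$.

From now on every $\cS_m\cup\cT_n$ is a test set, so $a^*\le K-1$ and $\rho\ge a^*$. If $a^*<|\oS|$, let $r$ be the indicator vector of $\oS$. If $a^*=|\oS|$ and there is a user $u\notin\cQ$, let $r$ be the indicator vector of $\oS\cup\{u\}$. In both cases no test set contains the support of $r$, so $r$ is feasible, and its cost is at most $a^*$. Thus $\rho=a^*$.

In the remaining case, which is the first line of (\ref{eq:main}), call a test set \emph{full} if it contains $\oS$. The full sets are the sets $\cU=\cS_m\cup\cT_n$ occurring in (\ref{eq:lp}), and $\cU\setminus\oS=\cT_n\setminus\oS$. A feasible $r$ restricts to a feasible $b$ for (\ref{eq:lp}), and $r(\cU)\ge a^*+b(\cU\setminus\oS)$ for full $\cU$. Hence $\rho\ge a^*+b^*$.

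Conversely, take an optimal $b$ and scale it down, if necessary, until some constraint of (\ref{eq:lp}) is tight. It stays optimal, and $b(\cU_*^c)=1$ for some full $\cU_*$. Extend $b$ to $r$ by ones on $\oS$. Then $r$ is feasible, because the complement of a test set that is not full meets $\oS$. Every test set $\cU$ has $r(\cU^c)\ge1=r(\cU_*^c)$, and so $r(\cU)\le r(\cU_*)\le a^*+b^*$.
\end{proof}

\section{Converse Proof of Theorem~\ref{thm}}\label{sec:conv}

Fix any correct and secure scheme. We first observe that each key unlocks its owner's message:
\begin{equation}
H(W_k\mid X_k,Z_k)=H\big(W_k\mid X_k,Z_{[K]},W_{[K]\setminus\{k\}}\big)=0. \label{eq:unlock}
\end{equation}
The first equality holds because, given $Z_k$, the pair $(W_k,X_k)$ is independent of the other inputs and keys. The second holds because the conditioning variables determine all messages, hence $W_\Sigma$, hence $W_k$.

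We combine this with Shannon's argument: if $Y$ is a function of $(Z,V)$, then $H(Z\mid V)\ge H(Y\mid V)$. The example shows how, and the general proof does not depend on it.

\subsection{Proof of Example~\ref{ex}}

By (\ref{eq:view}), $H(W_1,W_2\mid V_{\{3\}})\ge H(W_1\mid V_{\{3\}})+H(W_2\mid V_{\{1,3\}})=2L$. Given $V_{\{3\}}$, the keys $Z_1,Z_2$ would reveal $W_1,W_2$, and the keys $Z_4,Z_5$ would reveal $W_1+W_2$. So $H(Z_1,Z_2\mid Z_3)\ge2L$ and $H(Z_4,Z_5)\ge L$. Choose $j\in\{4,5\}$ with $H(Z_j)\ge L/2$. The same argument with the colluding set $\{2,j\}$ gives $H(Z_1,Z_2\mid Z_j)\ge2L$, and therefore $L_{Z_\Sigma}\ge5L/2$.

\subsection{Proof of $R^*_{Z_\Sigma}\ge\rho$}

For a test set $\cU$, write $\cU_1=\cU\cap\cE$ and $\cU_0=\cU\setminus\cE$.

\begin{lemma}\label{lem:keys}
Every test set $\cU$ satisfies $H(Z_{\cU_1}\mid Z_{\cU_0})\ge|\cU_1|L$. If $\cU_1\ne\emptyset$, then also $H(Z_{\cU^c}\mid Z_{\cU_0})\ge L$.
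\end{lemma}

\begin{proof}
Let $\cU$ be the union of the test pair $(\cS,\cT)$, and let $\cT\cap\cE=\{e_1,\dots,e_t\}$. Then $\cU_1=\cS\cup\{e_1,\dots,e_t\}$ and $\cT=\cU_0\cup\{e_1,\dots,e_t\}$. By monotonicity, each $(\{e_i\},\,\cU_0\cup\{e_1,\dots,e_{i-1}\})$ is a test pair. Apply the chain rule, add keys to the conditioning, and use (\ref{eq:view}):
\begin{equation}
H(W_{\cU_1}\mid V_{\cU_0})\ge\sum_{i=1}^tH\big(W_{e_i}\mid V_{\cU_0\cup\{e_1,\dots,e_{i-1}\}}\big)+H(W_\cS\mid V_\cT)=|\cU_1|L. \label{eq:chain}
\end{equation}
Thus $W_{\cU_1}$ is uniform given $V_{\cU_0}$. Given this view, by (\ref{eq:unlock}), the keys $Z_{\cU_1}$ determine $W_{\cU_1}$. Likewise the keys $Z_{\cU^c}$ determine $W_{\cU^c}$, and hence $\sum_{k\in\cU_1}W_k$, since the view determines $W_\Sigma$ and $W_{\cU_0}$. Therefore
\begin{align*}
H(Z_{\cU_1}\mid Z_{\cU_0})&\ge H(Z_{\cU_1}\mid V_{\cU_0})\ge H(W_{\cU_1}\mid V_{\cU_0})=|\cU_1|L,\\
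H(Z_{\cU^c}\mid Z_{\cU_0})&\ge H(Z_{\cU^c}\mid V_{\cU_0})\ge H\Big(\sum_{k\in\cU_1}W_k\Bigm|V_{\cU_0}\Big)=L,
\end{align*}
where the last equality uses $\cU_1\ne\emptyset$.
\end{proof}

We now read weights off the scheme. Set
\[
r_k=1\quad(k\in\cE),\qquad r_k=\frac1L\,H\big(Z_k\mid Z_{\{1,\dots,k-1\}\setminus\cE}\big)\quad(k\notin\cE).
\]
For every $\cD\subseteq\cE^c$,
\begin{equation}
H(Z_\cD\mid Z_{\cE^c\setminus\cD})\le L\,r(\cD)\le H(Z_\cD). \label{eq:sandwich}
\end{equation}
Indeed, expand both entropies by the chain rule in increasing order of $k$. The term of $Z_k$ is conditioned on a superset of $\{1,\dots,k-1\}\setminus\cE$ on the left, and on a subset of it on the right.

Let $\cU$ be a test set. If $\cU^c$ meets $\cE$, then $r(\cU^c)\ge1$. If not, then $\cU_1=\cE\ne\emptyset$ and $\cE^c\setminus\cU^c=\cU_0$, so (\ref{eq:sandwich}) and Lemma~\ref{lem:keys} give $L\,r(\cU^c)\ge H(Z_{\cU^c}\mid Z_{\cU_0})\ge L$. Hence $r$ is feasible. The same two results bound its cost:
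\[
L\,r(\cU)=L\,r(\cU_0)+|\cU_1|L\le H(Z_{\cU_0})+H(Z_{\cU_1}\mid Z_{\cU_0})=H(Z_\cU)\le L_{Z_\Sigma}.
\]
So $\rho\le L_{Z_\Sigma}/L$ for every scheme. \qed

\section{Achievability Proof of Theorem~\ref{thm}}\label{sec:ach}

\subsection{Achievable Scheme of Rate $\rho$}

Take a rational feasible $r$ of cost $\rho$, and a positive integer $\ell$ such that every $\ell r_k$ is an integer. Put $p=\ell\,r([K])$ and $d=\ell\rho$. For a test set $\cU$ with $r(\cU)=\rho$, feasibility gives
\begin{equation}
p-d=\ell\,r(\cU^c)\ge\ell. \label{eq:slack}
\end{equation}
Let $\F=\F_{q^B}$ with $q^B\ge p$. Set $L=B\ell$, and identify $\F_q^L$ with $\F^\ell$ as vector spaces over $\F_q$. Choose disjoint sets $\cP_1,\dots,\cP_K\subseteq\F$ with $|\cP_k|=\ell r_k$, and let $\cP$ be their union. Consider the generalized Reed--Solomon code
\[
\cC=\Big\{c\in\F^{\cP}:\ \sum_{\alpha\in\cP}c_\alpha\alpha^j=0\ \text{ for }0\le j<p-d\Big\},
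\]
where $0^0=1$. Any $p-d$ columns of this system form an invertible Vandermonde matrix. Hence
\begin{equation}
\text{any values on any $d$ coordinates extend to exactly one codeword.} \label{eq:mds}
\end{equation}

The source key is a uniform codeword $c\in\cC$, stored as $d$ symbols of $\F$. The key of User $k$ is the contribution of the coordinates in $\cP_k$ to the first $\ell$ parity checks:
\[
Z_k=z_k(c)\triangleq\sum_{\alpha\in\cP_k}c_\alpha\,(1,\alpha,\dots,\alpha^{\ell-1})\in\F^\ell,\qquad X_k=W_k+Z_k.
\]
By (\ref{eq:slack}), these $\ell$ checks are among those defining $\cC$, so $\sum_kZ_k=0$ and $\sum_kX_k=W_\Sigma$. The scheme is thus correct, and its key rate is $Bd/(B\ell)=\rho$.

For Example~\ref{ex} with $q=7$, we have $\ell=2$, $p=7$, $d=5$. The source key is a uniform $(c_0,\dots,c_6)\in\F_7^7$ with $\sum_\alpha c_\alpha=\sum_\alpha\alpha c_\alpha=0$, and the five keys are
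\[
(c_0+c_1,\ c_1),\quad(c_2+c_3,\ 2c_2+3c_3),\quad(c_4,\ 4c_4),\quad(c_5,\ 5c_5),\quad(c_6,\ 6c_6).
\]

\subsection{Proof of Security}

Fix a test pair $(\cS,\cT)$ and any $\delta=(\delta_k)_{k\in\cS}$ with $\delta_k\in\F^\ell$. For $k\in\cS$ we have $|\cP_k|=\ell$, so $z_k$ is an invertible Vandermonde map of the coordinates in $\cP_k$. The users in $\cS\cup\cT$ own $\ell\,r(\cS\cup\cT)\le d$ coordinates in total. By (\ref{eq:mds}), there is therefore a codeword $c'$ with
\[
z_k(c')=\delta_k\quad(k\in\cS),\qquad z_k(c')=0\quad(k\in\cT).
\]
The translation
\[
c\mapsto c-c',\qquad W_k\mapsto W_k+z_k(c')\quad(k\in[K])
\]
permutes the equally likely values of $(c,W_{[K]})$. It fixes every message, fixes $W_\cT$ and $Z_\cT$, and adds $\delta$ to $W_\cS$. Hence, for all $w$ and $v$,
\[
\Pr(W_\cS=w,\ V_\cT=v)=\Pr(W_\cS=w+\delta,\ V_\cT=v).
\]
Since $\delta$ is arbitrary, $W_\cS$ is uniform given $V_\cT$, and the scheme is secure by Lemma~\ref{lem:view}.

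Thus $R^*_{Z_\Sigma}\le\rho$. Together with Section~\ref{sec:conv} and Lemma~\ref{lem:lp}, this proves Theorem~\ref{thm}. \qed

\section{Discussion}

We have proved the theorem of \cite{LZS} through the identity $R^*_{Z_\Sigma}=\rho$. Each part of the program defining $\rho$ has one role in the scheme. The condition $r_k=1$ gives a protected user a full-size key. The cost is the number of coordinates, per input symbol, that must be free at once. The condition $r(\cU^c)\ge1$ leaves enough parity checks for the keys to cancel. An implicitly protected user corresponds to a constraint in which $\cU^c$ is a singleton, which is why such users need no separate argument.

The explicit scheme also needs only $p$ field elements. For Example~\ref{ex} this is $7$, whereas the sufficient condition in \cite{LZS} asks for more than $5\binom{10}{5}=1260$. As in \cite{LZS}, each message has the same length as an input.

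Li, Zhao, and Sun also ask about a model in which each colluding set has its own security input sets. Step (\ref{eq:chain}) uses the fact that every member of $\cE$ is protected against every colluding set, so the present converse does not settle that question.

\begin{thebibliography}{10}

\bibitem{ZS} Y. Zhao and H. Sun, ``Secure summation: Capacity region, groupwise key, and feasibility,'' arXiv:2205.08458, 2022.

\bibitem{LZS} Z. Li, Y. Zhao, and H. Sun, ``Weakly secure summation with colluding users,'' arXiv:2304.09771, 2023; also in \emph{Proc. IEEE ISIT}, 2023, pp. 2398--2403. Numbering and comparisons refer to the arXiv version.

\bibitem{HSA} Z. Li, X. Zhang, J. Lv, J. Fan, H. Chen, and G. Caire, ``Hierarchical secure aggregation with heterogeneous security constraints and arbitrary user collusion,'' arXiv:2507.14768, 2025.

\bibitem{DSA} Z. Li, X. Zhang, and G. Caire, ``Optimal key rates for decentralized secure aggregation with arbitrary collusion and heterogeneous security constraints,'' arXiv:2512.16112, 2025.

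\bibitem{MSA} Z. Li, X. Zhang, J. He, and G. Caire, ``Multi-server secure aggregation with arbitrary collusion and heterogeneous security constraints,'' arXiv:2604.26391, 2026.

\bibitem{Shannon} C. E. Shannon, ``Communication theory of secrecy systems,'' \emph{Bell System Technical Journal}, vol. 28, pp. 656--715, 1949.

\bibitem{Edmonds} J. Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}, Gordon and Breach, 1970, pp. 69--87.

\bibitem{Shamir} A. Shamir, ``How to share a secret,'' \emph{Communications of the ACM}, vol. 22, pp. 612--613, 1979.

\bibitem{OW} L. H. Ozarow and A. D. Wyner, ``Wire-tap channel II,'' \emph{AT\&T Bell Laboratories Technical Journal}, vol. 63, pp. 2135--2157, 1984.

\bibitem{Zhang} X. Zhang, K. Wan, H. Sun, S. Wang, M. Ji, and G. Caire, ``Optimal communication and key rate region for hierarchical secure aggregation with user collusion,'' arXiv:2410.14035, 2024.

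\end{thebibliography}
\end{document}
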